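\documentclass[11pt]{amsart}
\usepackage[a4paper,vmargin=3.5cm]{geometry}
\usepackage{amssymb,mathrsfs,enumerate,times,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\CP{\mathbb{CP}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Pscr{\mathscr{P}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\Fscr{\mathscr{F}}
\newcommand\hra{\hookrightarrow}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\begin{center}
{\bf\LARGE Small limit sets without raising\\[2mm] the embedding dimension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace*{5mm}

{\small\noindent{\bf Abstract}\ \
Let $X$ be a closed complex subvariety of dimension $n$ in $\C^N$, $N\ge n+2$, and let $h$ be a positive function increasing to infinity, however slowly. We prove that $X$ has a proper holomorphic embedding $(z,w)$ in the same space $\C^N=\C^{n+1}\times\C^{N-n-1}$ with $|w|<h(|z|)$. Hence every Stein manifold of dimension $n\ge2$ has such an embedding in the minimal dimension $N=[3n/2]+1$, and the limit set at infinity can be taken to be a linear $\CP^n$. This answers a question of Forstneri\v c, who treated the case $N\ge 2n+1$.}

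\smallskip
\noindent{\bf Keywords:} Stein space, proper holomorphic embedding, limit set, tame subvariety

\noindent{\bf MSC (2020):} Primary 32H02; Secondary 32C22, 32E10, 32M17, 32Q56

\section{The main result}

Eliashberg and Gromov \cite{EG} and Sch\"urmann \cite{Sch} proved that Stein manifolds of dimension $n\ge2$ embed properly holomorphically in $\C^{[3n/2]+1}$ and immerse properly in $\C^{[(3n+1)/2]}$. Examples of Forster \cite{Fo} show that this embedding dimension cannot be lowered. We study where the image of such an embedding can be placed.

Throughout the paper, $h:[0,\infty)\to(0,\infty)$ is a continuous increasing function which tends to infinity. Forstneri\v c \cite[Theorem 1.1]{F23} showed that a Stein manifold $X$ of dimension $n$ has a proper holomorphic map $(z,w):X\to\C^{n+1}\times\C^p$ satisfying
\begin{equation}\label{eq:est}
|w|<h(|z|),
\end{equation}
which is an embedding if $p\ge n$ and an immersion if $p=n-1$. Double points and critical points are removed there by general position, so the target has dimension at least $2n+1$, respectively $2n$. At the end of \cite[Sect.~1]{F23} he asked whether the range can be controlled in this way in the dimensions of \cite{EG,Sch}.

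We show that condition \eqref{eq:est} never costs a dimension. Subvarieties are reduced, and they may be singular and reducible.

\begin{theorem}\label{th:main}
Let $n,p\ge1$, and let $X$ be a closed complex subvariety of dimension $n$ in $\C^N=\C^{n+1}\times\C^p$. Then there is a proper holomorphic embedding $f=(z,w):X\hra\C^N$ which satisfies \eqref{eq:est} at every point of $X$. Moreover, the inclusion $X\hra\C^N$ can be approximated uniformly on compacts by proper holomorphic embeddings, each satisfying \eqref{eq:est} outside a compact subset of $X$.
\end{theorem}

The theorem also applies to the image of a proper holomorphic immersion $f_0$, and then $f\circ f_0$ is again a proper immersion. Together with \cite{EG,Sch}, this answers Forstneri\v c's question.

\begin{corollary}\label{cor:EGS}
Let $X$ be a Stein manifold of dimension $n$. If $n\ge2$, there is a proper holomorphic embedding $(z,w):X\hra\C^{n+1}\times\C^{[n/2]}$ satisfying \eqref{eq:est}. If $n\ge3$, there is a proper holomorphic immersion $(z,w):X\to\C^{n+1}\times\C^{[(n-1)/2]}$ satisfying \eqref{eq:est}.
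\end{corollary}

For a closed subvariety $A\subset\C^N$, let $A_\infty\subset\CP^{N-1}$ be its limit set, that is, the intersection of its closure in $\CP^N$ with the hyperplane at infinity. If $A$ has pure dimension $n$, then it is algebraic precisely when $A_\infty$ misses some projective subspace of dimension $N-n-1$ (see \cite[Theorem 2, p.~77]{Ch}). Thus the factor $\C^{n+1}$ in Theorem \ref{th:main} cannot be replaced by $\C^n$. Nor can $h$ be taken bounded, since $w$ would then be constant whenever $X$ is a Liouville manifold.

\begin{corollary}\label{cor:limit}
If a Stein space $X$ of pure dimension $n\ge1$ embeds properly holomorphically in $\C^N$, $N\ge n+2$, then it has a proper holomorphic embedding $f:X\hra\C^N$ such that $f(X)_\infty$ is a linear $\CP^n$ and $\C^N\setminus f(X)$ is an Oka manifold. For Stein manifolds of dimension $n\ge2$ this holds with $N=[3n/2]+1$.
\end{corollary}

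\begin{proof}
Theorem \ref{th:main} with $h(t)=o(t)$ gives an image $A$ with $A_\infty\subset\{w=0\}=\CP^n$. By the above criterion, equality holds unless $A$ is algebraic. Suppose that a point of $\CP^n$ is omitted. After a linear change of $z=(z',z_{n+1})$ we have $|z_{n+1}|=O(|z'|)$ and $|w|=o(|z'|)$ at infinity on $A$, so $z':A\to\C^n$ is proper and surjective. Replace $z_{n+1}$ by $z_{n+1}+e^{z_1}$. On the new image we still have $|w|=o(|z'|)$ and $z'$ is proper, but $z_{n+1}$ does not grow polynomially in $z'$. This image is therefore not algebraic, and its limit set is $\CP^n$.

A subvariety whose limit set is not the whole hyperplane at infinity is tame, and a tame subvariety of codimension at least two has Oka complement (see \cite[Sects.~4.11 and 5.6]{Fbook}).
\end{proof}

Other properties of embeddings have been prescribed without a change of dimension by means of Anders\'en--Lempert theory \cite{AL}. Forstneri\v c, Ivarsson, Kutzschebauch and Prezelj \cite{FIKP} prescribed the values on a tame discrete set, and Borell and Kutzschebauch \cite{BK} made the complement of the image Eisenman hyperbolic. The latter subvarieties are not tame. Hence the map $f$ in Theorem \ref{th:main} cannot in general be the restriction of an automorphism of $\C^N$.

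Our approximation statement differs from the one in \cite{F23}. For $N\ge2n+1$, any holomorphic map satisfying \eqref{eq:est} on an $\Oscr(X)$-convex compact set $K$ is approximated there by embeddings satisfying \eqref{eq:est} everywhere. This is impossible for $N\le2n$, because transverse double points are stable. We approximate any proper embedding, with no condition on $K$, but the approximants are only claimed to satisfy \eqref{eq:est} near infinity. We leave open whether they can satisfy it everywhere when it holds on $K$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

The main step is to make a single linear projection proper.

\begin{theorem}\label{th:proj}
Let $X\subset\C^N$, $N\ge3$, be a closed complex subvariety with $\dim X\le N-2$. The inclusion can be approximated uniformly on compacts by proper holomorphic embeddings $(y,t):X\hra\C^{N-1}\times\C$ for which $y:X\to\C^{N-1}$ is proper.
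\end{theorem}

This is proved in Section \ref{sec:proj}. In the present section we collect the tools used in both proofs and deduce Theorem \ref{th:main}. The deduction adapts Bishop's construction of special polyhedra and proper maps \cite{Bi} so that each step is invertible. Shears with high powers are used as in the push-out constructions of Dixon and Esterle \cite{DE}, Stens\o nes \cite{St} and Globevnik \cite{Gl}.

We write $\Delta$ for the open unit disc. Distances are measured in the maximum norm $\|\cdot\|$.

\subsection{Partial embeddings}
A \emph{partial embedding} of a reduced complex space $X$ in $\C^N$ is a pair $(f,W)$ consisting of an open set $W\subset\C^N$, the \emph{window}, and a proper holomorphic embedding $f:X_f\hra W$ of an open, possibly empty, set $X_f\subset X$. We put $A_f=f(X_f)$, and we call $f$ \emph{full} if $W=\C^N$.

Let $L$ be a compact set in the windows of both $f$ and $g$. We say that $f$ and $g$ are \emph{$(L,\epsilon)$-close} if both maps are defined, and satisfy $\|f-g\|<\epsilon$, on the set
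\[
f^{-1}(L)\cup g^{-1}(L).
\]
In particular, neither image has additional parts in $L$. The phrase ``close over $L$'' means that $\epsilon$ can be taken as small as we wish. The following facts are immediate.
\begin{itemize}
\item If $f,g$ and $g,k$ are $(L',\epsilon)$-close and $L'$ contains the $\epsilon$-neighbourhood of $L$, then $f,k$ are $(L,2\epsilon)$-close.
\item If $A_f$ misses a compact set $C\subset L$, then so does $A_g$ for every $g$ close enough to $f$ over $L$.
\item If an automorphism $\Phi$ of $\C^N$ and its inverse are close to the identity on $L$, then $(\Phi\circ f,\Phi(W))$ is close to $f$ over $L$.
\end{itemize}
Let $L^-$ denote the set of points whose closed $1$-neighbourhood lies in $L$.

\begin{lemma}\label{lem:conv}
Let $L_j\subset\C^N$ be nonempty compact convex sets with $L_j\subset L_{j+1}^-$, and let $(f_j,W_j)$ be partial embeddings such that $L_j\subset W_j$ and $f_{j+1}$ is $(L_j,\epsilon_j)$-close to $f_j$ for $j\ge1$. Suppose that each $\epsilon_j$ is small enough, depending only on the choices made up to $f_j$ and $L_j$. Then $f_j$ converges on $X_f=\bigcup_jf_j^{-1}(L_j)$ to a full partial embedding $f$. We have $\|f-f_j\|<2\epsilon_j$ on $f_j^{-1}(L_j)$, and $f$ is $(L_j^-,2\epsilon_j)$-close to $f_j$.
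\end{lemma}

\begin{proof}
Take $\epsilon_1<1/4$ and $\epsilon_{j+1}<\epsilon_j/2$. The compact set $E_j=f_j^{-1}(L_j)$ lies in the interior of $E_{j+1}$, which gives the convergence and the first estimate. Suppose that $f(a)\in L_j^-$ and $a\in E_{i+1}$ with $i\ge j$. Then $f_{i+1}(a)\in L_j\subset L_i$, so $f_i(a)$ is defined and is at distance less than $1$ from $f(a)$. Hence $a\in E_i$. By descending induction $f^{-1}(L_j^-)\subset E_j$. This proves the last assertion and shows that $f$ is proper.

By Cartan's extension theorem and the open mapping theorem, if $\epsilon_j$ is small then $f\circ f_j^{-1}$ extends from $A_{f_j}\cap\mathring L_j$ to a holomorphic map on $\mathring L_j$ which is so close to the identity that it is injective near $L_j^-$. Thus $f$ embeds a neighbourhood of $f_j^{-1}(L_j^-)$. These sets contain $E_{j-2}$, so $f$ is an embedding.
\end{proof}

The next lemma is classical.

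\begin{lemma}\label{lem:generic}
Let $A\subset\C^N$ be a countable union of locally closed complex submanifolds of dimension at most $k<N$. Linear maps $\C^N\to\C^k$ whose fibres meet $A$ in at most countable sets are dense.
\end{lemma}

\begin{proof}
Let $M$ be one of the submanifolds. The pairs $(a,v)\in M\times\C^N$ with $a+\zeta v\in M$ for all small $\zeta\in\C$ form an analytic set. If its projection to the $v$-space had positive measure, Sard's theorem would give a local holomorphic section $a(v)$. For small $\zeta\ne0$, the map $v\mapsto a(v)+\zeta v\in M$ would then have rank $N$ at some point, which is impossible. So for almost every $v$ the projection along $v$ has at most countable fibres on $A$. Its image is a set of the same kind in $\C^{N-1}$, and we iterate.
\end{proof}

\subsection{A triangular automorphism}\label{ss:tri}
For $x\in\C^d$, $d\ge2$, and a large integer $m$ put $t=x_d$ and
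\begin{equation}\label{eq:F}
F=(F_1,\dots,F_{d-1}),\qquad F_i=x_i+(x_{i+1}/4)^m .
\end{equation}
Then $(F,t)$ is a polynomial automorphism of $\C^d$. As $m\to\infty$, it converges to the identity on compacts in $4\Delta^d$, and so does its inverse. For large $m$ we have
\begin{equation}\label{eq:five}
\{\|F\|\le2,\ |x_1|\le5\}\subset5\overline\Delta{}^d .
\end{equation}
In the coordinates $(F,t)$, the function $x_1$ is a polynomial of degree $D=m^{d-1}$ in $t$ with constant leading coefficient. On the set
\[
V=\{\|F\|<2,\ |x_1|>3\}
\]
we find successively that $|F_i-x_i|>1$ and $|x_{i+1}|>4$ for $i=1,\dots,d-1$. Hence $(F,x_1):V\to2\Delta^{d-1}\times\{|x_1|>3\}$ is an unramified $D$-sheeted covering. It is connected by the maximum principle in $t$. So there is a holomorphic root $\tau=x_1^{1/D}$ on $V$, and $(F,\tau)$ maps $V$ biholomorphically onto $2\Delta^{d-1}\times\{|\tau|^D>3\}$. Near $t=\infty$ we have
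\begin{equation}\label{eq:Laurent}
\tau=\alpha t+a_0(F)+a_1(F)t^{-1}+\cdots
\end{equation}
with a constant $\alpha\ne0$ and polynomials $a_j$.

\begin{lemma}\label{lem:curve}
Let $E\subset\C^d$ be a compact set which meets each line parallel to the $x_1$-axis in an at most countable set. For every large $m$ there is a Jordan curve $\gamma\subset\{4<|\tau|^D<5\}$ which surrounds the origin and misses the compact set
\[
J=\{\tau(x): x\in E,\ \|F(x)\|\le1,\ 4\le|x_1|\le5\}.
\]
\end{lemma}

\begin{proof}
It suffices to show that no component of $J$ meets both boundary circles of the annulus. Indeed, there is then a smooth function equal to $0$ on the inner circle and to $1$ on the outer one, with values in $\{0,1\}$ on $J$, and we take for $\gamma$ a suitable component of a regular level set.

Suppose that such a component $C$ exists for infinitely many $m$. Pick $\tau_0\in C$ with $|\tau_0|^D=9/2$. Let $B$ be the closed disc of radius $1/4$ about $\tau_0^D$, and let $\widetilde B\ni\tau_0$ be its lift to the $\tau$-plane. The component of $C\cap\widetilde B$ through $\tau_0$ reaches $b\widetilde B$, so its image in $B$ is a continuum $C_m$ of diameter at least $1/4$. On $V$ we have
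\[
dx_{i+1}=\frac{x_{i+1}}{m(F_i-x_i)}\,(dF_i-dx_i).
\]
By \eqref{eq:five}, the derivatives of $x_2,\dots,x_d$ in the local coordinates $(F,x_1)$ are therefore $O(1/m)$ on $V\cap\{|x_1|\le5\}$. Thus $(x_2,\dots,x_d)$ stays within $O(1/m)$ of a point $b_m$ on the set $\{\|F\|\le1,\ \tau\in\widetilde B\}$. It follows that $C_m\times\{b_m\}$ lies within $O(1/m)$ of $E$. A Hausdorff limit of these sets is a nondegenerate continuum in $E$ on a line parallel to the $x_1$-axis, a contradiction.
\end{proof}

\begin{lemma}\label{lem:almost}
Let $Y\subset\C^M$ be a closed subvariety with $\dim Y\le n$, $1\le n\le M$. The inclusion can be approximated on compacts by proper holomorphic embeddings $u=(u',u''):Y\hra\C^n\times\C^{M-n}$ with the following property. There are open sets $P_1\Subset P_2\Subset\cdots$ exhausting $Y$ and numbers $r_j\nearrow\infty$ such that $\|u'\|<r_j$ on $P_j$ and $\|u'\|=r_j$ on $bP_j$.
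\end{lemma}

\begin{proof}
We first prove the following claim, for all such $Y$, by descending induction on $k=M,\dots,n$. \emph{Given $r>0$, there are an automorphism $\Phi$ of $\C^M$, with $\Phi^{\pm1}$ arbitrarily close to the identity on $r\overline\Delta{}^M$, and an open set $U\Subset Y$ containing $Y\cap r\overline\Delta{}^M$, such that $\|(\Phi_1,\dots,\Phi_k)\|>r$ on $bU$.}

For $k=M$ take the identity and $U=Y\cap2r\Delta^M$. To pass from $k>n$ to $k-1$ we may assume by a dilation that $r=1/2$. Take $\Phi$ and $U$ given by the claim for $k$ with radius $5$. By Lemma \ref{lem:generic} we may assume that $(\Phi_2,\dots,\Phi_k)$ has at most countable fibres on $Y$. Put $x=(\Phi_1,\dots,\Phi_k)$ and apply Lemma \ref{lem:curve} with $d=k$ and $E=x(\overline U)$. The set
\[
Q=\{\|F\|\le1\}\setminus\{x\in V:\tau(x)\text{ lies outside }\gamma\}
\]
is compact and contained in $5\overline\Delta{}^k$, so it misses $x(bU)$. Its relative boundary in $\{\|F\|\le1\}$ misses $E$. Hence $U'=\{a\in U:x(a)\in Q,\ \|F(x(a))\|<1\}$ is open and $\|F\circ x\|=1$ on $bU'$. For large $m$ it contains $Y\cap\frac12\overline\Delta{}^M$. Replacing $(\Phi_1,\dots,\Phi_{k-1})$ by $F\circ x$ proves the claim.

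Let $f_1$ be the inclusion, and let $K_j$ be an exhaustion of $Y$ by compacts. Inductively, choose $L_j=r_j\overline\Delta{}^M$ so large that $L_j^-$ contains $L_{j-1}$ and $f_j(K_j\cup\overline U_{j-1})$, where $L_0=U_0=\varnothing$. The claim with $k=n$, applied to $f_j(Y)$ and $r_j$, gives $f_{j+1}=\Phi\circ f_j$ and an open set $U_j\Subset Y$ containing $K_j$ such that the first $n$ components of $f_{j+1}$ have norm $>r_j$ on $bU_j$. By Lemma \ref{lem:conv} we can arrange that $f_j$ converges to a proper embedding $u$ of $Y$ with $\|u'\|>r_j$ on $bU_j$ for all $j$. A subsequence of the sets $\{a\in U_j:\|u'(a)\|<r_j\}$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to prove the approximation statement. If \eqref{eq:est} holds outside a compact set, then multiplying $w$ by a small positive constant makes it hold everywhere.

Fix a compact set $K\subset X$ and $0<\epsilon<1$. Name the coordinates $y=(y_0,\dots,y_{N-2})$ and $t$ in such a way that
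\[
z=(y_0,\dots,y_{n-1},t),\qquad w=(y_n,\dots,y_{N-2}),
\]
and put $y'=(y_1,\dots,y_n)$. By Theorem \ref{th:proj} we may assume that $y|_X$ is proper. Then $Y=y(X)$ is a closed subvariety of dimension $n$, and $X\subset Y\times\C$. After re-embedding $Y$ by Lemma \ref{lem:almost}, with $t$ unchanged, we may also assume that there are $P_j$ and $r_j$ as in that lemma for the map $y'|_Y$, with $y(K)\subset P_1$.

Choose numbers $M_j\nearrow\infty$ such that $M_1>1+\max_K\|y\|$ and
\begin{equation}\label{eq:M}
h(M_j)>\max_{\overline P_{j+1}}|w|.
\end{equation}
Put $r_0=\max_K\|y'\|$ and pick $s_j\in(r_{j-1},r_j)$. If the integers $m_j$ grow fast enough, then $\phi(\zeta)=\sum_j(\zeta/s_j)^{m_j}$ is an entire function with $|\phi|<\epsilon$ on $\{|\zeta|\le r_0\}$ and $|\phi|>M_j+\max_{\overline P_j}\|y\|$ on $\{|\zeta|=r_j\}$ for all $j\ge1$. The map
\[
H(y)=\bigl(y_0+\phi(y_1),\dots,y_{n-1}+\phi(y_n)\bigr)
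\]
then satisfies $\|H\|>M_j$ on $bP_j$. Consequently
\[
E_j=P_j\cap\{\|H\|\le M_j\}\quad\text{and}\quad S_j=(P_{j+1}\setminus P_j)\cap\{\|H\|\le M_j\}
\]
are disjoint compact sets whose union is open in $Y\cap\{\|H\|\le M_j\}$. This union is thus open and closed in its $\Oscr(Y)$-hull, so it is $\Oscr(Y)$-convex by the Oka--Weil theorem. Note that $y(K)\subset E_1$, that $E_j\cup S_j\subset E_{j+1}$, and that every compact subset of $Y$ lies in some $E_j$.

By the Oka--Weil theorem we choose successively $g_j\in\Oscr(Y)$ such that $|g_j|<2^{-j}\epsilon$ on $E_j$ and $|t+g_1(y)+\dots+g_j(y)|>M_j+1$ on the compact set $X\cap y^{-1}(S_j)$. Then $g=\sum_jg_j\in\Oscr(Y)$ and $|t+g(y)|>M_j$ on $X\cap y^{-1}(S_j)$. Define
\[
f=\bigl(H(y),\,t+g(y),\,w\bigr):X\to\C^{n+1}\times\C^p .
\]
This is the restriction of an automorphism of $Y\times\C$ followed by a triangular automorphism of $\C^N$, so it is a proper holomorphic embedding. It is within $\epsilon$ of the inclusion on $K$. Over $P_{j+1}\setminus P_j$, one of its first $n+1$ components has modulus greater than $M_j$. In view of \eqref{eq:M}, condition \eqref{eq:est} holds outside the compact set $X\cap y^{-1}(\overline P_1)$.
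\end{proof}

\section{Proof of Theorem \ref{th:proj}}\label{sec:proj}

In this section $X\subset\C^N$ is as in Theorem \ref{th:proj}, and all partial embeddings are partial embeddings of $X$ in $\C^N$. We introduce an operation, called a cut, which discards the part of the image in a half-space. By cuts and automorphisms we can make one coordinate bounded (Proposition \ref{prop:bounded}). When a coordinate is bounded, a cut can in turn be imitated by automorphisms (Proposition \ref{prop:imitate}). Together, these facts allow us to restore any compact part of $X$ that was discarded, while keeping it out of a given compact part of the window (Corollary \ref{cor:restore}).

\subsection{Cuts}
Let $\lambda$ be a nonconstant complex affine function on $\C^N$. A \emph{gate} for $\lambda$ is a set
\begin{equation}\label{eq:gate}
G=\{\Re\lambda=0,\ \|\eta\|<\rho(\lambda)\},
\end{equation}
where $\rho:\mathrm i\R\to[0,\infty]$ is lower semicontinuous, $\eta:\C^N\to\C^{N-1}$ is holomorphic, and the map $(\eta,\lambda):\C^N\to\C^N$ is proper and has no critical points in $G$. A gate is relatively open in the real hyperplane $\{\Re\lambda=0\}$.

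Let $(f,W)$ be a partial embedding with $G\subset W\setminus A_f$. Then
\[
W'=(W\cap\{\Re\lambda<0\})\cup G\cup\{\Re\lambda>0\}
\]
is open, and $A_f\cap\{\Re\lambda<0\}$ is closed in $W'$. So the restriction $f'$ of $f$ to $\{\Re\lambda\circ f<0\}$ is a partial embedding with window $W'$. We call $(f',W')$ a \emph{cut} of $(f,W)$ along $\lambda$.

A partial embedding $(f,W)$ is a \emph{limit} of a family $\Fscr$ if, for every compact $L\subset W$ and $\epsilon>0$, some member of $\Fscr$ whose window contains $L$ is $(L,\epsilon)$-close to $f$. The family $\overline\Fscr$ of all limits of $\Fscr$ is closed under limits. The restriction of $f$ to a smaller window $W_0$, with domain $f^{-1}(W_0)$, is a limit of $\{f\}$.

Let $\Pscr$ be the smallest family of partial embeddings which contains the inclusion $X\hra\C^N$ and is closed under composition with automorphisms of $\C^N$, under cuts, and under limits. Let $\Gscr$ consist of the full members of $\Pscr$.

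By a \emph{square} we mean a set $\Sigma=\{\zeta\in\C:|\Re\zeta|<a,\ |\Im\zeta|<a\}$ with $a>0$.

\begin{lemma}\label{lem:square}
Let $(\eta,\lambda)$ be a proper holomorphic map as above, $\Sigma$ a square, and $R\in\{1,\infty\}$. Assume that $(\eta,\lambda)$ has no critical points in
\[
O=\{\|\eta\|<1,\ \lambda\in b\Sigma\}\cup\{\|\eta\|<R,\ \lambda\notin\overline\Sigma\}.
\]
Let $(f,W)$ be a partial embedding with $\{\|\eta\|\le1,\ \lambda\in b\Sigma\}\subset W\setminus A_f$. Then the restriction of $f$ to $\{\lambda\circ f\in\Sigma\}$, with window $(W\cap\{\lambda\in\Sigma\})\cup O$, is obtained from $(f,W)$ by four cuts along functions $\alpha\lambda+\beta$ and a restriction of the window.
\end{lemma}

\begin{proof}
For small $\delta>0$ the gates $\{\Re\lambda=\pm a,\ |\Im\lambda|<a+\delta,\ \|\eta\|<1\}$ lie in $W\setminus A_f$. Use them to cut along $\pm\lambda-a$. The sets $O\cap\{\Im\lambda=\pm a\}$ are gates which lie in the new window and miss the new image. Use them to cut along $\mp\mathrm i\lambda-a$. The final window contains the stated one.
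\end{proof}

We record a special case. Let $\lambda$ be one of the standard coordinates, and let $P\subset\C^{N-1}$ be a product of discs centred at $0$ and copies of $\C$ in the other coordinates. Then
\begin{equation}\label{eq:enlarge}
\begin{gathered}
(f,P\times B)\in\Pscr,\quad \overline\Sigma\subset B,\quad A_f\subset P\times\Sigma\\
\Longrightarrow\quad \bigl(f,(P\times\C)\cup\{\lambda\notin\overline\Sigma\}\bigr)\in\Pscr .
\end{gathered}
\end{equation}
To see this, apply Lemma \ref{lem:square} with $R=\infty$, taking for $\eta$ the other coordinates, rescaled so that $\{\|\eta\|\le1\}$ is a compact polydisc in $P$. Then let these polydiscs exhaust $P$ and pass to the limit.

\subsection{Making a coordinate bounded}
Put $d=N-1$, and denote the coordinates on $\C^N$ by $(x,u)$, where $x=(x',t)\in\C^{d-1}\times\C$ and $u\in\C$.

\begin{lemma}\label{lem:trunc}
Let $(f,W)\in\Pscr$ with $6\Delta^N\subset W$, let $L\subset\Delta^N$ be compact, and let $0<\epsilon<1$. There is a $g\in\Pscr$ with window $\{\|x'\|<1,\ |u|<1\}$ which is $(L,\epsilon)$-close to $f$ and such that $X_g\subset X_f$, the function $t\circ g$ is bounded, and $|u\circ g-u\circ f|<\epsilon$ on $X_g$.
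\end{lemma}

\begin{proof}
We have $\dim A_f\le d-1$. By Lemma \ref{lem:generic}, after a linear map close to the identity which preserves $u$ (and a slight enlargement of $L$), we may assume that $(x_2,\dots,x_d)$ has at most countable fibres on $A_f$ and that $5\overline\Delta{}^N\subset W$. Let $E\subset\C^d$ be the projection of $A_f\cap5\overline\Delta{}^N$. Fix a large $m$, and let $F,\tau,J,\gamma$ be as in Subsection \ref{ss:tri}.

Since $\gamma$ misses $J$, there are $\theta\in(0,1)$ and a conformal map $\varphi$ from the exterior of $\gamma$ onto $\{|\zeta|>\theta^4\}$, fixing $\infty$, such that $\{|\varphi|\le1/\theta\}$ lies in $\{4<|\tau|^D<5\}\setminus J$. Put $\zeta=\varphi\circ\tau$, where this is defined, and
\[
Q_0=\{\|F\|\le1\}\setminus\{|\zeta|>\theta\},\qquad Q_1=\{\|F\|\le1\}\setminus\{|\zeta|>1/\theta\}.
\]
By \eqref{eq:five} and the choice of $\varphi$,
\begin{equation}\label{eq:Q}
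Q_1\subset5\overline\Delta{}^d,\qquad E\cap Q_1\subset Q_0 .
\end{equation}

In the coordinates $(F,t)$ the function $\zeta$ has an expansion of the form \eqref{eq:Laurent}. Let $\psi$ be the part of the expansion of $\zeta^k$ with nonnegative powers of $t$, that is, the $k$-th Faber polynomial. It is a polynomial in $(F,t)$, of degree $k$ in $t$, with constant leading coefficient. For $|\zeta(F,t)|>\theta^3$, Cauchy's formula gives
\[
\zeta(F,t)^k-\psi(F,t)=\frac1{2\pi\mathrm i}\int_{|\zeta(F,s)|=\theta^3}\frac{\zeta(F,s)^k}{t-s}\,ds .
\]
Hence $\psi=\zeta^k+O(\theta^{3k})$ uniformly on $\{\|F\|\le1,\ |\zeta|\ge\theta^2\}$, and $\partial\psi/\partial\zeta=k\zeta^{k-1}+O(\theta^{3k})$ uniformly on $\{\|F\|\le1,\ |\zeta|\ge\theta\}$. Using also the maximum principle in $t$, we obtain for large $k$:
\begin{enumerate}[\rm(a)]
\item $|\psi|\le2\theta^k<\epsilon$ on $Q_0$;
\item $\partial\psi/\partial t\ne0$ on $\{\|F\|\le1\}\setminus Q_0$;
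\item $|\psi|>4$ on $\{\|F\|\le1\}\setminus Q_1$.
\end{enumerate}

We check the hypotheses of Lemma \ref{lem:square} for $\eta=(F,u+\psi)$, $\lambda=u$, $R=1$, and the square $\Sigma$ with $a=2$. The map $(\eta,u)$ is proper because the leading coefficient of $\psi$ is constant. If $\|\eta\|\le1$ and $u\notin\Sigma$, then $|\psi|\ge1$, so the point is noncritical by (a) and (b). If $\|\eta\|\le1$ and $u\in\overline\Sigma$, then $|\psi|<4$. By (c) we have $x\in Q_1$, so the point lies in $5\overline\Delta{}^N\subset W$. If it also lies in $A_f$, then $x\in Q_0$ by \eqref{eq:Q}, whence $|\psi|<\epsilon$ and $|u|<2$. In particular, $u\notin b\Sigma$ in this case.

Lemma \ref{lem:square} now gives a member of $\Pscr$ whose window contains $\{\|\eta\|<1\}$. Restrict it to this window and compose with the automorphism $(F,t,u+\psi)$. The result $g$ has the required window, and
\[
X_g=\{a\in X_f:\|\eta(f(a))\|<1,\ u(f(a))\in\Sigma\}.
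\]
We have seen that $x\circ f$ maps $X_g$ into $Q_0$. This gives $|t\circ g|\le5$ and $|u\circ g-u\circ f|\le2\theta^k$ on $X_g$. Finally, $(F,t)$ and its inverse are close to the identity on $\overline\Delta{}^d$, and $x(L)\subset Q_0$ for large $m$. So $f^{-1}(L)\subset X_g$ and $g$ is $(L,\epsilon)$-close to $f$, provided that $m$ and then $k$ are large enough.
\end{proof}

\begin{proposition}\label{prop:bounded}
Let $\mu\ne0$ be a linear form on $\C^N$. Every $f\in\Gscr$ is a limit of members $g\in\Gscr$ for which $\mu\circ g$ is bounded.
\end{proposition}

\begin{proof}
We may assume that $\mu=u$. Since $\Pscr$ is invariant under linear automorphisms, Lemma \ref{lem:trunc} can be used with the coordinates permuted and rescaled. Take a large $r_1$, and put $r_j=2^{j-1}r_1$, $W_j=\{\|x\|<6r_j\}$ and $L_j=\frac13r_j\overline\Delta{}^N$. Lemma \ref{lem:trunc}, with $t$ and $u$ interchanged, gives $(f_1,W_1)\in\Pscr$ which is close to $f$ over $L_1$ and satisfies $\sup|u\circ f_1|<c$ for some constant $c$.

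Suppose that $(f_j,W_j)\in\Pscr$ and $\sup|u\circ f_j|<c$. Apply Lemma \ref{lem:trunc} at the scale $r_j$ in $x$ and at a scale $b>\max\{r_j,2c\}$ in $u$. We get $g\in\Pscr$ with window $\{\|x'\|<r_j,\ |u|<b\}$, close to $f_j$ over a neighbourhood of $L_j$, such that $t\circ g$ is bounded and $\sup|u\circ g|<c$. By \eqref{eq:enlarge} with $\lambda=u$, the window can be enlarged to $\{\|x'\|<r_j\}$. By \eqref{eq:enlarge} with $\lambda=t$, it can then be enlarged to
\[
W'=\{\|x'\|<r_j\}\cup\{t\notin\overline\Sigma\}
\]
for some square $\Sigma$. Consider the automorphism
\[
T(x,u)=\bigl(x_1,\ x_2+(2x_1/r_j)^m,\ \dots,\ x_d+(2x_{d-1}/r_j)^m,\ u\bigr).
\]
If $m$ is large, then $T(x,u)\in W_{j+1}$ and $x_d\in\overline\Sigma$ imply successively that $|x_{d-1}|,\dots,|x_1|$ are less than $r_j$. Hence $W_{j+1}\subset T(W')$. Also, $T^{\pm1}$ is close to the identity near $L_j$. The restriction $f_{j+1}\in\Pscr$ of $T\circ g$ to the window $W_{j+1}$ is therefore close to $f_j$ over $L_j$, and $\sup|u\circ f_{j+1}|<c$.

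By Lemma \ref{lem:conv} the sequence can be chosen to have a full limit. This limit belongs to $\Pscr$, its last coordinate is bounded by $c$, and it is close to $f$ over $(\frac13r_1-2)\overline\Delta{}^N$.
\end{proof}

\subsection{Imitating a cut by automorphisms}
Every compact subset of the gate \eqref{eq:gate} lies in a compact set
\begin{equation}\label{eq:Z}
Z=\{\lambda\in I,\ \|\eta\|\le\rho_0(\lambda)\}\subset G,
\end{equation}
where $I\subset\mathrm i\R$ is a finite union of compact intervals and $\rho_0$ is continuous on $I$ with $0\le\rho_0<\rho$. The set $Z$ is polynomially convex, being the preimage under $(\eta,\lambda)$ of a compact set with convex fibres over a subset of a real line.

The next proof uses shears fixing a subvariety of codimension two, as in Winkelmann \cite{Wi}, and the bracket argument of Kaliman and Kutzschebauch \cite{KK}. The idea of avoiding such a subvariety by first approximating a contraction comes from Forstneri\v c \cite[Sect.~3]{F03}. We also need a standard fact \cite[Sect.~4.8]{Fbook}: if a vector field lies in the Lie algebra generated by a family of complete holomorphic vector fields, and its flow exists on a compact set up to time $s$, then its time-$s$ map is a uniform limit on that set of compositions of flows of fields from the family.

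\begin{lemma}\label{lem:push}
Let $A\subset\C^N\setminus Z$ be a closed subvariety of $\C^N$ of dimension at most $N-2$, with $Z$ as in \eqref{eq:Z}. Assume that $\lambda$ is nonconstant on each irreducible component of $A$ of positive dimension, and that some linear form $\mu$, linearly independent of $d\lambda$, is bounded on $A$. Then there are an open set $U\supset Z$ and automorphisms $\Theta_m$ of $\C^N$ with $\lambda\circ\Theta_m=\lambda$ such that
\begin{enumerate}[\rm(i)]
\item $\Theta_m^{\pm1}$ converge to the identity on compacts in $\{\Re\lambda<0\}$;
\item $\Theta_m(A)\cap U=\varnothing$ for all $m$;
\item each compact subset of $\{\Re\lambda>0\}$ misses $\Theta_m(A)$ for all large $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\Gamma=Z\cap\{\eta=0\}$ is a finite union of real analytic arcs $s\mapsto b(s)$, parametrized by $s=\lambda\in I$. The set $A\cap\{\lambda\in I\}$ has real dimension at most $2N-5$. Hence the vectors $c\,(a-b(\lambda(a)))$, with $a$ in this set and $c\in\C$, fill a set of real dimension at most $2N-3$ in $\ker d\lambda\cong\C^{N-1}$. So almost every $v\in\ker d\lambda$ satisfies
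\begin{equation}\label{eq:v}
\mu(v)\ne0,\qquad(\Gamma+\C v)\cap A=\varnothing .
\end{equation}
The same is true with any single point of $Z$ in place of $\Gamma$. If $\mu(v)\ne0$, then the projection $\pi_v:\C^N\to\C^N/\C v$ is proper on $A$, because $\mu|_A$ is bounded. In that case $\pi_v(A)$ is a closed subvariety.

Let $\mathfrak g$ be the Lie algebra generated by the complete holomorphic vector fields on $\C^N$ which annihilate $\lambda$ and vanish on $A$. Fix $b\in Z$. Choose a basis $v_1,\dots,v_{N-1}$ of $\ker d\lambda$ with $\mu(v_i)\ne0$ and $(b+\C v_i)\cap A=\varnothing$. There are entire functions $\chi_i$, constant in the direction $v_i$, with $\chi_i|_A=0$ and $\chi_i(b)\ne0$. Take affine coordinates $(\lambda,\xi_1,\dots,\xi_{N-1})$ in which $v_i=\partial_i:=\partial/\partial\xi_i$. Given $j$, pick $i\ne j$, which is possible as $N\ge3$. For polynomials $q_1$ independent of $\xi_i$ and $q_2$ independent of $\xi_j$, put $\alpha=q_1\chi_i\partial_i$ and $\beta=q_2\chi_j\partial_j$. The fields $\alpha,\beta,\xi_i\alpha,\xi_i\beta$ are complete, and
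\[
[\alpha,\xi_i\beta]-[\xi_i\alpha,\beta]=q_1q_2\chi_i\chi_j\partial_j .
\]
Thus $\mathfrak g$ contains every polynomial multiple of $\chi_i\chi_j\partial_j$. Finitely many such fields, obtained from finitely many points $b$, span $\ker d\lambda$ at each point of $Z$. By Cartan's Theorem B and the Oka--Weil theorem, every holomorphic vector field near $Z$ which annihilates $\lambda$ is a uniform limit near $Z$ of elements of $\mathfrak g$.

Since $(\eta,\lambda)$ is locally biholomorphic near $Z$, there is a holomorphic vector field $\Xi$ near $Z$ with $\Xi\lambda=0$ and $\Xi\eta=-\eta$. Its forward flow preserves $Z$ and moves $Z$ into any given neighbourhood of $\Gamma$. Fix $v$ satisfying \eqref{eq:v}. Approximating $\Xi$ by elements of $\mathfrak g$, we obtain an automorphism $T$ which preserves $\lambda$, fixes $A$ pointwise, and maps $Z$ into the open neighbourhood $\C^N\setminus(A+\C v)$ of $\Gamma$. Let $U$ be the preimage of this neighbourhood under $T$, and set
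\[
\Theta_m=T^{-1}\circ S_m\circ T,\qquad S_m(b)=b-e^{m\lambda(b)}v .
\]
Property (i) is clear. A point $b$ lies in $\Theta_m(A)$ if and only if $T(b)+e^{m\lambda(b)}v\in A$. This gives (ii). It also gives (iii), since $\mu|_A$ is bounded and $\mu(v)\ne0$.
\end{proof}

Call a family $\Fscr\subset\Gscr$ \emph{open} if for each $f\in\Fscr$ there are $L$ and $\epsilon$ such that $\Fscr$ contains all members of $\Gscr$ which are $(L,\epsilon)$-close to $f$.

\begin{proposition}\label{prop:imitate}
Let $\Fscr\subset\Gscr$ be open and invariant under the automorphisms of $\C^N$ which preserve $\lambda$. Then $\overline\Fscr$ is closed under cuts along $\lambda$.
\end{proposition}

\begin{proof}
Let $(f',W')$ be the cut of $(f,W)\in\overline\Fscr$ with gate $G$, and let $L\subset W'$ be compact. Choose $Z$ as in \eqref{eq:Z} containing $L\cap\{\Re\lambda=0\}$. The compact set $C=Z\cup(L\cap\{\Re\lambda\le0\})$ has a compact neighbourhood $L_0\subset W$ with
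\begin{equation}\label{eq:L0}
A_f\cap L_0\subset\{\Re\lambda<0\}.
\end{equation}
Let $\epsilon>0$ be smaller than the distance from $Z$ to $A_f$, from $C$ to $\C^N\setminus L_0$, and from $A_f\cap L_0$ to $\{\Re\lambda\ge0\}$.

Choose $g\in\Fscr$ close to $f$ over a neighbourhood of $L_0$. By Proposition \ref{prop:bounded} and the openness of $\Fscr$, we may assume that a linear form independent of $d\lambda$ is bounded on $A_g$. A generic linear map close to the identity preserves this property and makes $\lambda$ nonconstant on each of the countably many positive dimensional irreducible components of $A_g$. We do this so that $g\in\Fscr$ is $(L_0,\epsilon/2)$-close to $f$. Then $A_g\cap Z=\varnothing$, and Lemma \ref{lem:push} applies to $A_g$. We claim that $g_m=\Theta_m\circ g\in\Fscr$ is $(L,\epsilon)$-close to $f'$ for large $m$.

If $f'(a)\in L$, then $f(a)\in C$. So $g(a)$ is defined and lies in a fixed compact subset of $\{\Re\lambda<0\}$, and (i) gives $\|g_m(a)-f(a)\|<\epsilon$.

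Suppose now that $g_m(a)\in L$. The compact set $L\setminus U$ misses $\{\Re\lambda=0\}$. By (ii) and (iii), $g_m(a)$ lies in the compact set $(L\setminus U)\cap\{\Re\lambda<0\}\subset C$. By (i) we have $\|g(a)-g_m(a)\|<\epsilon/2$, so $g(a)\in L_0$. Hence $f(a)$ is defined and $\|f(a)-g_m(a)\|<\epsilon$. In particular $f(a)\in L_0$, and \eqref{eq:L0} shows that $a\in X_{f'}$.
\end{proof}

\begin{corollary}\label{cor:restore}
For a compact set $K\subset X$ let $\Gscr_K=\{g\in\Gscr:K\subset X_g\}$. Then $\Pscr\subset\overline{\Gscr_K}$.
\end{corollary}

\begin{proof}
The family $\Gscr_K$ is open, is invariant under all automorphisms, and contains the inclusion. Hence $\overline{\Gscr_K}$ is closed under automorphisms and limits, and by Proposition \ref{prop:imitate} also under all cuts. It therefore contains the smallest such family, $\Pscr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proj}]
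Let $(y,t)$ be the coordinates on $\C^{N-1}\times\C$, and write $B(r)=r\overline\Delta{}^{N-1}$. Let $K_1\subset K_2\subset\cdots$ be compact sets exhausting $X$, where $K_1$ is the set on which we wish to approximate. We shall find $f_j\in\Gscr_{K_j}$, numbers $r_j>0$ and squares $\Sigma_j$ such that the sets
\[
L_j=B(r_j)\times\overline\Sigma_j,\qquad C_j=B(r_j)\times(\overline\Sigma_{j+1}\setminus\Sigma_j)
\]
satisfy the following conditions.
\begin{enumerate}[\rm(1)]
\item $f_j(K_j)\subset L_j$ and $L_j\subset L_{j+1}^-$.
\item $A_{f_j}$ misses $B(r_j)\times b\Sigma_j$.
\item $A_{f_{j+1}}$ misses $C_j$.
\item $f_{j+1}$ is as close to $f_j$ over $L_j$ as we wish.
\end{enumerate}
By Proposition \ref{prop:bounded} there is $f_1\in\Gscr_{K_1}$ close to the inclusion on $K_1$ with $t\circ f_1$ bounded. Any sufficiently large $r_1$ and $\Sigma_1$ will do.

Assume that $f_j$, $r_j$ and $\Sigma_j$ have been found. Condition (2) holds with some $r>r_j$ in place of $r_j$. Corollary \ref{cor:restore} gives $g\in\Gscr_{K_{j+1}}$ which is close to $f_j$ over a neighbourhood of $L_j$ and whose image misses $B(r)\times b\Sigma_j$. Choose a square $\Sigma'\supset\overline\Sigma_j\cup t(g(K_{j+1}))$. The family
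\[
\Fscr=\{k\in\Gscr_{K_{j+1}}: t(k(K_{j+1}))\subset\Sigma'\}
\]
is open, contains $g$, and is invariant under the automorphisms preserving $t$. Apply Lemma \ref{lem:square} to $g$ with $\eta=y/r$, $\lambda=t$, $R=\infty$ and the square $\Sigma_j$. The resulting partial embedding has window $\C^N\setminus\{\|y\|\ge r,\ t\in b\Sigma_j\}$, agrees with $g$ over a neighbourhood of $L_j$, and has image in $\{t\in\Sigma_j\}$. It belongs to $\overline\Fscr$ by Proposition \ref{prop:imitate}. Fix $r'\in(r_j,r)$. We thus find $\tilde g\in\Fscr$, close to $g$ over a neighbourhood of $L_j$, such that
\begin{equation}\label{eq:clear}
A_{\tilde g}\cap\bigl(B(r')\times(\overline{\Sigma'}\setminus\Sigma_j)\bigr)=\varnothing .
\end{equation}

Now choose $r_{j+1}$ and $\Sigma_{j+1}\supset\overline{\Sigma'}$ so large that $L_j\cup\tilde g(K_{j+1})\subset L_{j+1}^-$. By \eqref{eq:clear}, Lemma \ref{lem:square} applies to $\tilde g$ with $\eta=y/r'$, $\lambda=t$, $R=\infty$ and the square $\Sigma'$. It gives a member of $\Pscr$ which equals $\tilde g$ over $\{t\in\Sigma'\}$, and in particular on $K_{j+1}$, since $\tilde g\in\Fscr$. Its window contains the compact sets $C_j$ and $B(r_{j+1})\times b\Sigma_{j+1}$, and its image misses both. By Corollary \ref{cor:restore} we approximate it by $f_{j+1}\in\Gscr_{K_{j+1}}$ over these two sets and over a neighbourhood of $L_j\cup\tilde g(K_{j+1})$. Conditions (1)--(4) then hold at the next stage.

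If the approximations in (4) are close enough, Lemma \ref{lem:conv} gives a full limit $f$, close to the inclusion on $K_1$, and $X_f=X$ by (1). Since $C_j\subset L_{j+1}\subset L_{j+2}^-$, we can also ensure that (3) passes first to $f_{j+2}$ and then to $f$. Thus $f:X\hra\C^N$ is a proper holomorphic embedding whose image misses every $C_j$. It follows that
\[
f(X)\cap(B(r_j)\times\C)\subset L_j\quad\text{for all } j,
\]
so $y\circ f$ is proper.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E.~Anders\'en and L.~Lempert, On the group of holomorphic automorphisms of $\C^n$, \emph{Invent. Math.} 110 (1992), 371--388.

\bibitem{Bi} E.~Bishop, Mappings of partially analytic spaces, \emph{Amer. J. Math.} 83 (1961), 209--242.

\bibitem{BK} S.~Borell and F.~Kutzschebauch, Non-equivalent embeddings into complex Euclidean spaces, \emph{Internat. J. Math.} 17 (2006), 1033--1046.

\bibitem{Ch} E.~M.~Chirka, \emph{Complex analytic sets}, Kluwer, Dordrecht, 1989.

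\bibitem{DE} P.~G.~Dixon and J.~Esterle, Michael's problem and the Poincar\'e--Fatou--Bieberbach phenomenon, \emph{Bull. Amer. Math. Soc.} 15 (1986), 127--187.

\bibitem{EG} Y.~Eliashberg and M.~Gromov, Embeddings of Stein manifolds of dimension $n$ into the affine space of dimension $3n/2+1$, \emph{Ann. of Math.} 136 (1992), 123--135.

\bibitem{Fo} O.~Forster, Plongements des vari\'et\'es de Stein, \emph{Comment. Math. Helv.} 45 (1970), 170--184.

\bibitem{F03} F.~Forstneri\v c, Noncritical holomorphic functions on Stein manifolds, \emph{Acta Math.} 191 (2003), 143--189.

\bibitem{Fbook} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, Cham, 2017.

\bibitem{F23} F.~Forstneri\v c, Proper holomorphic embeddings with small limit sets, arXiv:2310.19396 (2023).

\bibitem{FIKP} F.~Forstneri\v c, B.~Ivarsson, F.~Kutzschebauch and J.~Prezelj, An interpolation theorem for proper holomorphic embeddings, \emph{Math. Ann.} 338 (2007), 545--554.

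\bibitem{Gl} J.~Globevnik, On Fatou--Bieberbach domains, \emph{Math. Z.} 229 (1998), 91--106.

\bibitem{KK} S.~Kaliman and F.~Kutzschebauch, Criteria for the density property of complex manifolds, \emph{Invent. Math.} 172 (2008), 71--87.

\bibitem{Sch} J.~Sch\"urmann, Embeddings of Stein spaces into affine spaces of minimal dimension, \emph{Math. Ann.} 307 (1997), 381--399.

\bibitem{St} B.~Stens\o nes, Fatou--Bieberbach domains with $C^\infty$-smooth boundary, \emph{Ann. of Math.} 145 (1997), 365--377.

\bibitem{Wi} J.~Winkelmann, On automorphisms of complements of analytic subsets in $\C^n$, \emph{Math. Z.} 204 (1990), 117--127.

\end{thebibliography}

\end{document}
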